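\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\wt}{\widetilde}

\title{Uniqueness and non-uniqueness of a degenerate diffusion coefficient from one boundary measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of $p(x)=x^\alpha a(x)$ in $\pa_tu=\pa_x(p\,\pa_xu)$ from the initial value and the flux at $x=1$. We prove uniqueness on the whole interval, for every $\alpha\ge0$ and for continuous coefficients of locally bounded variation, without any knowledge of $a$ near $x=1$. The initial value may have critical points of any finite order. Corners and flat critical points are allowed under a comparison condition between their two sides.

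We also show that uniqueness can fail for smooth initial values that are constant on no interval. One such function, which misses the comparison condition only in its limiting case, gives the same flux for $x^{4/3}$ and for a non-degenerate coefficient. Two further examples show that the continuity of $p$ is needed, and that $a(1)$ must in general be known if $\pa_xu(1,t)$ is measured instead of the flux.
\end{abstract}

\section{Introduction}

This paper deals with an inverse problem for the parabolic equation
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\pa_tu-\pa_x(p(x)\pa_xu)=0, & (x,t)\in(0,1)\times(0,\infty),\\[1mm]
u(1,t)=0, & t>0,\\[1mm]
u(x,0)=u_0(x), & x\in(0,1).
\end{array}\right.
\end{equation}
The model coefficient is $p(x)=x^\alpha a(x)$ with $a>0$ on $[0,1]$. At the left end we impose
\[
u(0,t)=0\quad(\text{weak degeneracy, }\alpha<1),\qquad
(p\,\pa_xu)(0,t)=0\quad(\text{strong degeneracy, }\alpha\ge1).
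\]
The question is whether $u_0$ and one observation at $x=1$ determine $p$. We treat three cases.

\begin{description}
\item[General case:] the flux $p(1)\pa_xu(1,t)$ determines $p$ on all of $(0,1]$, whatever its behaviour at $0$, under a local condition on $u_0$. The condition holds for every smooth $u_0$ with $u_0(1)=0$ and no flat critical point, and for many functions with corners or flat points (see Section~\ref{sec.gen}).
\item[Flat case:] at a single flat critical point of a smooth $u_0$ uniqueness can be lost, even for the power $\alpha$ (see Section~\ref{sec.flat}).
\item[Case of unknown $a(1)$:] for each $\alpha\in[0,1)$, the derivative $\pa_xu(1,t)$ may fail to determine $a$, even if $u_0$ is positive with a single non-degenerate critical point (see Section~\ref{sec.a1}).
\end{description}

The closest earlier work is by Cannarsa, Doubova and Yamamoto~\cite{CDY}. They take $0<\alpha<1$, $a\in C^3([0,1])$ known near $x=1$, and $u_0\in C^4([0,1])$ subject to compatibility conditions that involve the unknown coefficient. By the method of Bukhgeim and Klibanov~\cite{BK}, they prove that $\pa_xu(1,t)$ determines $x^\alpha a(x)$ on any interval $[\ep_1,1]$ on which $u_0'\ne0$ \cite[Theorem~4.2]{CDY}. They deduce the uniqueness of $\alpha$ and $a$ when $u_0'\ne0$ on $(0,1]$ \cite[Theorem~4.4]{CDY}. Their class also requires $u_0(0)=u_0(1)=0$, so by Rolle's theorem this last hypothesis is never met. To reach the degenerate end one has to cross a critical point of $u_0$.

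For degenerate equations in general we refer to Cannarsa, Martinez and Vancostenoble~\cite{CMV}. Cannarsa, Danesi and Doubova~\cite{CDD1,CDD2} identify the exponent of a pure power coefficient in the strongly degenerate range, together with the initial value, by spectral methods. For non-degenerate equations, Murayama~\cite{Mu} and Suzuki and Murayama~\cite{SM} assume that all modes are excited, a condition that depends on the unknown operator. Feizmohammadi~\cite{Fe} avoids it, and allows an unknown initial value, when the coefficient is known on more than half of the interval. Imanuvilov and Yamamoto~\cite{IY} cross simple zeros of a known initial value, for a zeroth order coefficient and a known principal part. We know of no earlier result that determines a general principal coefficient in \eqref{eq} across critical points of $u_0$ under hypotheses on $u_0$ alone.

As in~\cite{CDY}, we pass to the wave equation and advance from $x=1$. We then integrate along characteristics in the travel time variable, a classical tool (see Romanov~\cite{Ro}). The new ingredient is an identity for the difference of the two travel time parametrizations, whose error term involves no derivative of that difference (Proposition~\ref{key}). It is analyzed by a maximum argument. The flat counterexample uses Crum's transformation~\cite{Cr} to move finitely many eigenvalues, as in P\"oschel and Trubowitz~\cite{PT}, in the half-interval geometry of Hochstadt and Lieberman~\cite{HL}.

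Section~\ref{sec.pre} sets up the direct problem. Section~\ref{sec.gen} contains the uniqueness results and their proofs, and Section~\ref{sec.non} the counterexamples.

\section{Preliminaries}\label{sec.pre}

Let $\mathcal P$ be the set of continuous functions $p:(0,1]\to(0,\infty)$ that have bounded variation on every interval $[\ep,1]$, $\ep>0$. Nothing is assumed at $x=0$. For $p\in\mathcal P$ put
\[
H^1_p=\Big\{v\in L^2(0,1)\cap H^1_{loc}((0,1]):\ \int_0^1p|v'|^2dx<\infty,\ \ v(1)=0,\ \ v(0)=0\text{ if }\tfrac1p\in L^1(0,1)\Big\}.
\]
The closed form $\int_0^1p|v'|^2dx$ on $H^1_p$ defines the non-negative, injective, self-adjoint operator
\[
A_pv=-(pv')',\qquad D(A_p)=\{v\in H^1_p:\ pv'\in H^1(0,1)\}.
\]
If $1/p\notin L^1$ and $v$ lies in this domain, the finiteness of $\int|pv'|^2/p$ forces $(pv')(0)=0$. We thus recover both boundary conditions of the introduction. The same definitions apply if $p$ has a jump. For real $u_0\in L^2(0,1)$ and $t,s>0$ we write
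\[
u_p(\cdot,t)=e^{-tA_p}u_0,\qquad v_p(\cdot,s)=(A_p+s)^{-1}u_0 .
\]
The set $\mathcal T\subset(0,\infty)$ of observation times is only required to have an accumulation point in $(0,\infty)$.

\begin{lemma}\label{res}
Let $p,q\in\mathcal P$ and $\kappa>0$ satisfy
\begin{equation}\label{kap}
p(1)\pa_xu_p(1,t)=\kappa\,q(1)\pa_xu_q(1,t),\qquad t\in\mathcal T.
\end{equation}
Then $p(1)v_p'(1,s)=\kappa\,q(1)v_q'(1,s)$ for all $s>0$. If $\kappa=1$ and $p=q$ on $[x_0,1]$, then $v_p=v_q$ and $pv_p'=qv_q'$ on $[x_0,1]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{res}]
The flux at $1$ is a continuous functional on $D(A_p)$, and $u_p$ is analytic in $t>0$ with values in $D(A_p)$. So \eqref{kap} holds for all $t>0$. The first claim follows because $\int_\ep^\infty e^{-st}u_p\,dt=e^{-\ep(A_p+s)}v_p$ tends to $v_p$ in $D(A_p)$ as $\ep\to0$. The second is uniqueness for the Cauchy problem for $-(pv')'+sv=u_0$ at $x=1$.
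\end{proof}

For initial values that vanish near $0$ we shall use Krein's uniqueness theorem for strings.

\begin{theorem}[see \cite{KK,KW}]\label{krein}
Let $0<l\le\infty$ and let $m$ be continuous and strictly increasing on $[0,l)$, with $m(0)=0$. Let $\phi(\xi,s)=1+s\int_0^\xi(\xi-\eta)\phi(\eta,s)\,dm(\eta)$. Then the function $s\mapsto\int_0^l\phi(\xi,s)^{-2}d\xi$, $s>0$, determines $l$ and $m$.
\end{theorem}

Throughout, $\|g\|=\sup|g|+\operatorname{Var}g$ for a function $g$ on an interval or a segment. This norm satisfies $\|gh\|\le\|g\|\,\|h\|$. We also write $\check g(\tau,t)=g(\tau,-t)$.

\section{Reconstruction by characteristics: the general case}\label{sec.gen}

\subsection{Uniqueness results}

We call a point $x_0\in(0,1]$ \emph{admissible} if, near $x_0$, the function $u_0$ is Lipschitz with a derivative of bounded variation, and the following conditions hold.
\begin{itemize}
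\item[(A1)] $u_0$ is not constant on any interval $(x_0-h,x_0)$. If $u_0'(x_0-)=0$, then on each side of $x_0$ (only the left side if $x_0=1$) the function $u_0$ is convex or concave near $x_0$.
\item[(A2)] If $x_0=1$, then $u_0(1)=0$. If $x_0<1$, there is $\Lambda>1$ such that
\begin{equation}\label{A2}
|u_0(x_0+\Lambda h)-u_0(x_0)|\le3\,|u_0(x_0-h)-u_0(x_0)|\qquad\text{for all small }h>0 .
\end{equation}
\end{itemize}
These conditions do not involve the coefficient. Inequality \eqref{A2} says that $u_0$ does not vary much less behind $x_0$ than on the side facing the observer.

\begin{remark}\label{ex}
Let $u_0(1)=0$. Suppose that $u_0\in C^{n+1}$ near $x_0$ and that $u_0^{(n)}(x_0)$, $n\ge1$, is its first non-zero derivative. Then $x_0$ is admissible: take $\Lambda^n<3$, and note that for $n\ge2$ the function $u_0''$ has a sign on each side. In particular, all points are admissible if $u_0\not\equiv0$ is analytic on $(0,1]$.

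A corner is admissible if $|u_0'(x_0+)|<3|u_0'(x_0-)|$. Flat points can be admissible too. Examples are $x_0=1$ for $u_0=\exp(-1/(x(1-x)))$, and an interior point where $u_0$ equals $e^{-1/(x_0-x)}$ on the left and $\pm e^{-\Lambda/(x-x_0)}$ on the right, with $\Lambda>1$.
\end{remark}

Our main result reads as follows.

\begin{theorem}\label{main}
Let $u_0\in L^2(0,1)$ and $x_*\in[0,1)$, and assume that every point of $(x_*,1]$ is admissible. If $p,q\in\mathcal P$ and
\begin{equation}\label{flux}
p(1)\pa_xu_p(1,t)=q(1)\pa_xu_q(1,t),\qquad t\in\mathcal T,
\end{equation}
then $p=q$ on $(x_*,1]$. If moreover $u_0=0$ on $(0,x_*)$, then $p=q$ on $(0,1]$.
\end{theorem}

For the measurement used in~\cite{CDY} we have the following.

\begin{theorem}\label{grad}
Theorem~\ref{main} remains true with \eqref{flux} replaced by
\begin{equation}\label{der}
\pa_xu_p(1,t)=\pa_xu_q(1,t),\qquad t\in\mathcal T,
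\end{equation}
provided that one of the following holds:
\begin{itemize}
\item[(a)] $p(1)=q(1)$;
\item[(b)] $u_0(x)=O((1-x)^{1+\ep})$ as $x\to1$, for some $\ep>0$;
\item[(c)] $1/p,\,1/q\notin L^1(0,1)$ and $\int_0^1u_0\,dx\ne0$.
\end{itemize}
\end{theorem}

\begin{coro}
Let $p=x^\alpha a$ and $q=x^\beta b$, where $\alpha,\beta\ge0$ and $a,b\in\mathcal P$ are continuous and positive on $[0,1]$. Let every point of $(0,1]$ be admissible. If \eqref{flux} holds, or if \eqref{der} and one of (a)--(c) hold, then $\alpha=\beta$ and $a=b$.
\end{coro}

Indeed, $x^{\alpha-\beta}=b/a$ has a finite positive limit at $0$. It need not be known beforehand whether the degeneracy is weak or strong.

Case (a) contains \cite[Theorem~4.2]{CDY}. Case (b) covers the function $u_0=0.3x^2(1-x)^2$ of the numerical tests in~\cite{CDY}, where it was observed that $a$ need not be given near $x=1$.

\subsection{Proof of Theorems~\ref{main} and~\ref{grad}}

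The proof has three steps. We first describe the solution of the wave equation near an admissible point. We then show that two coefficients with the same Cauchy data at that point agree slightly to its left. Finally we treat the two ends of the interval.

\subsubsection{First Step: The associated wave equation}

Fix an admissible point $x_0$. Put $p_1=p$, $p_2=q$ and $\wt u_i(\cdot,t)=\cos(t\sqrt{A_{p_i}})u_0$. If $x_0=1$, extend $p_i$ evenly, and $u_0$ and $\wt u_i$ oddly, about $x=1$. For $\tau$ near $0$ define $Y_i(\tau)$ by
\[
\int_0^{Y_i(\tau)}p_i(x_0-y)^{-1/2}dy=\tau,
\]
and set
\[
\sigma_i=Y_i'=\sqrt{p_i(x_0-Y_i)},\qquad k_i=\tfrac12\log\sigma_i,\qquad
G(y)=u_0(x_0-y)-u_0(x_0),\qquad f_i=G'\circ Y_i .
\]
We take $G'$ left-continuous. The functions $\sigma_i$ and $k_i$ are continuous and of bounded variation, so their variation on $(-T,T)$ tends to $0$ with $T$.

The function $U_i(\tau,t)=\wt u_i(x_0-Y_i(\tau),t)$ is even in $t$ and satisfies
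\begin{equation}\label{wave}
\sigma_i\pa_t^2U_i=\pa_\tau(\sigma_i\pa_\tau U_i),\qquad U_i(\tau,0)=u_0(x_0)+G(Y_i(\tau)),\qquad \pa_tU_i(\tau,0)=0 .
\end{equation}
Let $\Omega_T=\{|\tau|+|t|<T\}$. The local energy inequality gives finite speed of propagation. It follows that, for small $T$, the function $U_i$ is the unique solution of \eqref{wave} with finite energy in $\Omega_T$. Let $M_i(T)$ be the norm $\|f_i\|$ on the open interval $(-T,T)$. Below, $o(1)$ refers to $T\to0$.

\begin{lemma}\label{struct}
For small $T$, the function $U_i$ is Lipschitz in $\Omega_T$. The function $P_i=(\pa_\tau+\pa_t)U_i$ has a representative, independent of $T$ and continuous off countably many lines $\tau+t=c$, such that
\[
P_i(\tau,t)=\sigma_i(0)f_i(\tau+t)+E_i(\tau,t),\qquad \|E_i|_\gamma\|\le o(1)M_i(T),
\]
uniformly over all segments $\gamma\subset\Omega_T$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{struct}]
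We drop the index $i$. For a bounded Borel function $S$ on $\Omega_T$ put $[S]=\sup_\tau\|S(\tau,\cdot)\|$ and
\[
(KS)(\tau,t)=\int_\tau^{\tau+t}S(s,s-\tau-t)\,dk(s).
\]
Suppose that $[S]<\infty$, and extend each $S(s,\cdot)$ to $\mathbb R$ by its limits at the end points. Then $KS$ is the integral over $(-T,T)$ of $(\mathbf 1_{s<\tau+t}-\mathbf 1_{s<\tau})S(s,s-\tau-t)$. Along a segment $\gamma$, both $\tau$ and $\tau+t$ are monotone. So the first factor has modulus at most $1$ and variation at most $2$, and the second has norm at most $[S]$. Hence
\begin{equation}\label{K}
\|KS|_\gamma\|\le3\operatorname{Var}(k;(-T,T))\,[S]=o(1)[S].
\end{equation}
In particular $[KS]\le o(1)[S]$.

Let $S_0(\tau,t)=(\sigma^{3/2}f)(\tau+t)$ and $S=\sum_{n\ge0}K^nS_0$. For small $T$ the series converges, $S=S_0+KS$, and $[S]\le CM(T)$. Since $dk$ has no atoms, dominated convergence shows that $K^nS_0$ is continuous for $n\ge1$. By \eqref{K}, the function $e^{-k}S$ has all the properties claimed for $P$.

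It remains to identify this function. On each line $\tau+t=c$, the function $S$ is continuous and of bounded variation in $\tau$, with $dS=-\check S\,dk$. Therefore, in the sense of distributions,
\[
(\pa_\tau-\pa_t)(e^{\pm k}S)=e^{\pm k}(\pm S-\check S)\,dk\,dt .
\]
Combining these identities with their reflections in $t$ gives
\[
\pa_\tau\big(e^{-k}(S-\check S)\big)=\pa_t\big(e^{-k}(S+\check S)\big),\qquad
\pa_\tau\big(e^{k}(S+\check S)\big)=\pa_t\big(e^{k}(S-\check S)\big).
\]
By the first relation there is a Lipschitz function $U$ with $2\pa_\tau U=e^{-k}(S+\check S)$, $2\pa_tU=e^{-k}(S-\check S)$ and $U(0,0)=u_0(x_0)$. By the second it solves \eqref{wave}. Uniqueness completes the proof.
\end{proof}

We introduce the time integral of the flux,
\begin{equation}\label{Theta}
\Theta_i(\tau,t)=\sigma_i(\tau)\int_0^t\pa_\tau U_i(\tau,t')\,dt'=\frac{\sigma_i(\tau)}2\int_{-t}^tP_i(\tau,t')\,dt'.
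\end{equation}
It is odd in $t$ and Lipschitz, with
\begin{equation}\label{sys}
\pa_t\Theta_i=\sigma_i\pa_\tau U_i,\qquad \pa_\tau\Theta_i=\sigma_i\pa_tU_i .
\end{equation}

\begin{lemma}\label{cauchy}
Assume \eqref{kap}. If $x_0=1$, or if $\kappa=1$ and $p=q$ on $[x_0,1]$, then $U_1(0,t)=U_2(0,t)$ and $\Theta_1(0,t)=\kappa\,\Theta_2(0,t)$ for small $|t|$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{cauchy}]
Let $W_i(\cdot,t)=\int_0^t(t-t')\wt u_i(\cdot,t')\,dt'$. Since $A_{p_i}W_i=u_0-\wt u_i$, this function is continuous and polynomially bounded in $t$ with values in $D(A_{p_i})$. Its Laplace transform is $s^{-1}v_{p_i}(\cdot,s^2)$. By Lemma~\ref{res} and the injectivity of the Laplace transform, $W_1=W_2$ and $p_1\pa_xW_1=\kappa\,p_2\pa_xW_2$ at $x=x_0$. Now differentiate in $t$, using $-p_i\pa_xW_i(x_0,t)=\int_0^t\Theta_i(0,t')\,dt'$.
\end{proof}

\subsubsection{Second Step: Local uniqueness}

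Put $Q=Y_1-Y_2$.

\begin{prop}\label{key}
Assume that $\sigma_1(0)=\sigma_2(0)$, and that $U_1=U_2$ and $\Theta_1=\Theta_2$ on $\tau=0$ for small $|t|$. Then
\[
\Big|G(Y_1(T))-G(Y_2(T))+\int_0^TQ'(s)f_2(2s-T)\,ds\Big|\le o(1)\,M_2(T)\max_{[0,T]}|Q| .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $Z=U_1-U_2$, $\Xi=\Theta_1-\Theta_2$ and $N=M_2(T)\max_{[0,T]}|Q|$. Since $Q'=\sigma_1-\sigma_2$, we obtain from \eqref{sys}
\[
\pa_t\Xi=\sigma_1\pa_\tau Z+Q'\pa_\tau U_2,\qquad \pa_\tau\Xi=\sigma_1\pa_tZ+Q'\pa_tU_2 .
\]
As $(\pa_\tau-\pa_t)U_2=\check P_2$, this gives $\sigma_1(\pa_\tau-\pa_t)Z+(\pa_\tau-\pa_t)\Xi=-Q'\check P_2$.

Set $R=e^{k_1}Z+e^{-k_1}\Xi$, so that $\check R=e^{k_1}Z-e^{-k_1}\Xi$. On almost every line $\tau+t=c$ we then have
\[
dR=\check R\,dk_1-e^{-k_1}Q'\check P_2\,d\tau .
\]
Since $R(0,t)=0$, it follows that
\begin{equation}\label{R}
R(\tau,t)=\int_0^\tau R(s,s-\tau-t)\,dk_1(s)-\int_0^\tau Q'(s)e^{-k_1(s)}P_2(s,s-\tau-t)\,ds .
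\end{equation}
All terms are continuous, so \eqref{R} holds at every point of $\Omega_T^+=\Omega_T\cap\{\tau\ge0\}$.

Because $Q(0)=0$, integration by parts gives $|\int_0^\tau Q'g\,ds|\le\|g\|\max_{[0,\tau]}|Q|$ for every $g$ of bounded variation. By Lemma~\ref{struct}, the last integral in \eqref{R} is therefore $O(N)$, and it equals
\[
\sqrt{\sigma_1(0)}\int_0^\tau Q'(s)f_2(2s-\tau-t)\,ds+o(1)N .
\]
The first integral in \eqref{R} is at most $o(1)\sup_{\Omega_T^+}|R|$. Hence $\sup_{\Omega_T^+}|R|\le CN$, and the first integral is $o(1)N$. Finally, $R(\tau,0)=\sqrt{\sigma_1(\tau)}\,\big(G(Y_1(\tau))-G(Y_2(\tau))\big)$. Take $t=0$ and let $\tau\uparrow T$.
\end{proof}

We now use admissibility. If $G'(0+)=0$, then $G'(0-)=0$, by \eqref{A2} or, for $x_0=1$, because $G$ is odd. After replacing $u_0$ by $-u_0$ if necessary, we are thus in one of two cases:
\begin{itemize}
\item[(I)] $G'(0+)>0$ and $|G'(0-)|<3G'(0+)$;
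\item[(II)] $G'(0\pm)=0$ and, for small $y>0$, $G'(y)$ is positive and non-decreasing, while $G'(-y)$ is monotone.
\end{itemize}
In both cases
\begin{equation}\label{mono}
G'(y')\ge(1-o(1))\,G'(y)>0\qquad\text{for }0<y\le y',\quad y'\to0 .
\end{equation}

\begin{lemma}\label{weight}
There are $C>0$ and $\theta<2$ such that, for $i=1,2$ and small $T$,
\[
M_i(T)\le Cf_i(T),\qquad I_i(T):=\int_{(-T,T)}\frac{T+z}{2T}\,|df_i|(z)\le\theta f_i(T).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{weight}]
We drop the index. In case (I), $M$ is bounded, $f(T)\to G'(0+)$, and $I(T)\to\frac12|G'(0+)-G'(0-)|<2G'(0+)$.

In case (II), integration by parts on $(-T,0)$ and on $(0,T)$ gives
\begin{equation}\label{I}
I(T)=f(T)+\frac1{2T}\Big(\int_{-T}^0|f|\,dz-\int_0^Tf\,dz\Big),\qquad M(T)\le2f(T)+2\sup_{(-T,0)}|f| .
\end{equation}
If $x_0=1$, then $f$ is even off a countable set, and both claims follow.

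Let $x_0<1$. The function $y\mapsto|G(-y)|$ is convex and non-decreasing, so we may assume that $\Lambda\le3$. Put $h=Y(T)$ and $h'=-Y(-T)$. Both equal $(1+o(1))\sigma(0)T$, because $\sigma$ is continuous. Convexity and \eqref{A2} yield
\[
|G(-h')|\le\frac{h'}{\Lambda h}|G(-\Lambda h)|\le\frac{3+o(1)}\Lambda\,G(h),\qquad
\sup_{(-T,0)}|f|\le\frac{|G(-\Lambda h)|}{\Lambda h-h'}\le C\frac{G(h)}h\le Cf(T).
\]
The second estimate bounds $M(T)$. Since $G(h)=\int_0^T\sigma f$ and $|G(-h')|=\int_{-T}^0\sigma|f|$, the first gives $\int_{-T}^0|f|\le(3/\Lambda+o(1))\int_0^Tf$. Using $\int_0^Tf\le Tf(T)$ in \eqref{I}, we reach
\[
I(T)\le\Big(\frac12+\frac3{2\Lambda}+o(1)\Big)f(T).
\]
This proves the lemma, as $\Lambda>1$.
\end{proof}

\begin{prop}\label{loc}
Under the assumptions of Proposition~\ref{key}, $p=q$ on $[x_0-\delta,x_0]$ for some $\delta>0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{loc}]
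It suffices to show that $Q=0$ on some interval $[0,\delta']$. Suppose not. Since $Q(0)=Q'(0)=0$, we can maximize $|Q(s)|/s$ on $(0,\delta']$. This produces arbitrarily small $T>0$ with
\[
Q(T)\ne0,\qquad |Q(s)|\le\frac sT|Q(T)|\quad(0\le s\le T).
\]
The assumptions are symmetric in the two indices, so we may suppose that $Q(T)>0$. By \eqref{mono},
\[
G(Y_1(T))-G(Y_2(T))\ge(1-o(1))f_2(T)Q(T).
\]
Integration by parts and Lemma~\ref{weight} give
\[
\int_0^TQ'(s)f_2(2s-T)\,ds=Q(T)f_2(T)-\int_{(-T,T)}Q\Big(\frac{T+z}2\Big)df_2(z)\ge(1-\theta)f_2(T)Q(T).
\]
Add these inequalities and apply Proposition~\ref{key}, with $M_2(T)\le Cf_2(T)$. Dividing by $f_2(T)Q(T)>0$, we find $2-\theta\le o(1)$, a contradiction.
\end{proof}

\subsubsection{Third Step: End of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that $p(1)=q(1)$. Take $x_0=1$, so that $f_i$ is even off a countable set. Apply Lemmas~\ref{struct} and~\ref{weight} with $T\downarrow t$. By \eqref{Theta}, as $t\downarrow0$ outside a null set,
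\begin{equation}\label{bd}
\pa_t\Theta_i(0,t)=\frac{\sigma_i(0)}2\big(P_i(0,t)+P_i(0,-t)\big)=(1+o(1))\,p_i(1)\,G'(Y_i(t)).
\end{equation}
By Lemma~\ref{cauchy} the left-hand side does not depend on $i$. If, say, $p(1)>q(1)$, then $Y_1(t)>Y_2(t)$ for small $t$, and \eqref{bd} contradicts \eqref{mono}.

Next let $x_0=\inf\{x\in(x_*,1]:p=q\text{ on }[x,1]\}$. If $x_0>x_*$, then $x_0$ is admissible and $p=q$ on $[x_0,1]$ by continuity. Lemma~\ref{cauchy} and Proposition~\ref{loc} extend the equality to the left of $x_0$, which is impossible. Hence $p=q$ on $(x_*,1]$.

Finally let $x_*>0$ and $u_0=0$ on $(0,x_*)$. By Lemma~\ref{res}, $v_p$ and $v_q$ have the same value and flux at $x_*$.

We claim that $v_p(x_*,s)$ does not vanish for all $s>0$. Otherwise, multiplying $(pv_p')'=sv_p$ by $v_p$ and integrating shows that $v_p=0$ on $(0,x_*)$. Let $\chi$ solve $(p\chi')'=s\chi$ with $\chi(1)=0$ and $\chi'(1)=1$. Green's formula gives $\int_{x_*}^1u_0\chi\,dx=0$ for $s>0$, and so for all complex $s$. Then $u_0$ is orthogonal to all Dirichlet eigenfunctions on $(x_*,1)$, which contradicts (A1). By analyticity, $v_p(x_*,s)\ne0$ outside a discrete set.

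On $(0,x_*]$ use the variable $\xi=\int_x^{x_*}dy/p(y)\in[0,l)$ and put $m(\xi)=x_*-x$. Then $v_p$ solves $d(\pa_\xi v)=sv\,dm$. It is therefore a combination of the function $\phi$ of Theorem~\ref{krein} and of $\psi=\phi\int_\xi^l\phi^{-2}$. As $\xi\to l$, there are two possibilities.
\begin{itemize}
\item If $l<\infty$, then $v_p$ and $\psi$ tend to $0$, while $\phi\ge1$.
\item If $l=\infty$, then $\pa_\xi v_p$ and $\pa_\xi\psi$ tend to $0$, while $\pa_\xi\phi$ is positive and increasing.
\end{itemize}
So $v_p$ is a multiple of $\psi$, and $v_p/(pv_p')=\int_0^l\phi^{-2}d\xi$ at $x_*$. The same holds for $q$. By Theorem~\ref{krein}, the two coefficients give the same $l$ and $m$. Since $m'(\xi)=p(x_*-m(\xi))$, we conclude that $p=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grad}]
Equality \eqref{der} is \eqref{kap} with $\kappa=p(1)/q(1)$. It suffices to prove that $\kappa=1$, which is the hypothesis in case (a).

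Under (b), the point $x_0=1$ is in case (II). Lemma~\ref{cauchy} and \eqref{bd} give $G'(Y_1(t))/G'(Y_2(t))\to1$ outside a null set. Suppose, by symmetry, that $\kappa>1$, and take $1<\la<\sqrt\kappa$. By monotonicity, $G'(\la y)\le\la^{\ep/2}G'(y)$ for almost all small $y>0$. Iteration gives $G'(y)\ge cy^{\ep/2}$ with $c>0$, contrary to (b).

Under (c), we have $p(1)v_p'(1,s)=\int_0^1(sv_p-u_0)\,dx$. This tends to $-\int_0^1u_0\,dx\ne0$ as $s\to0$, because $A_p$ is injective. The same is true for $q$, and Lemma~\ref{res} gives $\kappa=1$.
\end{proof}

\section{Non-uniqueness results}\label{sec.non}

\subsection{The flat case}\label{sec.flat}

One might hope that Theorem~\ref{main} holds for every smooth $u_0$ that vanishes at $1$ and is constant on no interval. This is false. The theorem already fails if $\Lambda=1$ is allowed in \eqref{A2}, whatever positive constant replaces $3$.

\begin{theorem}\label{flat}
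(i) Let $m\in\mathbb N$, $p(x)=x^{4/3}$ and $x_0=1/8$. There exist $q\in C^m([0,1])$, with $q>0$ on $[0,1]$ and $q=p$ on $[x_0,1]$, and $u_0\in C^\infty([0,1])$, with $u_0(0)=u_0(1)=0$, such that \eqref{flux} holds for all $t>0$. Every point of $(0,1]\setminus\{x_0\}$ is admissible. At $x_0$, condition (A1) holds and
\[
u_0(x_0+h)-u_0(x_0)=o\big(u_0(x_0-h)-u_0(x_0)\big)\qquad\text{as }h\downarrow0 .
\]

(ii) Let $\rho>1$. Theorem~\ref{main} is false, even for $u_0\in C^\infty([0,1])$, if $p$ and $q$ are allowed one common jump, by the factor $\rho$.
\end{theorem}

We begin with a construction for the Schr\"odinger equation. Put $\ell=\pi/2$ and $\va(\tau,\la)=\sin(\sqrt\la\,\tau)/\sqrt\la$. Fix an even integer $d\ge4$ and let
\[
\la_j=(2j-1)^2,\qquad \Pi(\la)=\prod_{j=1}^d(\la-\la_j),\qquad \wt\Pi(\la)=\Pi(\la)+\ep_0+\ep_1\la,\qquad \mathcal R=\wt\Pi/\Pi .
\]
Note that $\va'(\ell,\la_j)=0$ and $\Pi(0)>0$.

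\begin{lemma}\label{darboux}
There exist $\ep_0>0$, $\ep_1\in\mathbb R$, a function $V$ analytic on $[0,\ell]$, and a differential operator $\mathcal L=\pa_\tau^{2d}+\cdots$ with coefficients analytic on $[0,\ell]$, with the following properties.
\begin{enumerate}
\item The solution of $-\psi''+V\psi=\la\psi$, $\psi(0)=0$, $\psi'(0)=1$, is $\psi=\mathcal L\va/\Pi(\la)$. It satisfies $\psi(\ell)=\va(\ell)$ and $\psi'(\ell)=\mathcal R\,\va'(\ell)$.
\item $V(\tau)=O((\ell-\tau)^{2d-4})$ as $\tau\to\ell$.
\item The solution of $\omega''=V\omega$, $\omega(\ell)=\ell$, $\omega'(\ell)=1$, is positive on $[0,\ell]$, and $\int_0^\ell\omega^2d\tau=\ell^3/3$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{darboux}]
1. For small $(\ep_0,\ep_1)$, the polynomial $\wt\Pi$ has real zeros $\mu_j$ close to $\la_j$. We move $\la_j$ to $\mu_j$ for $j=1,\dots,d$ in turn, starting from $V=0$ and $\psi=\va$.

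At step $j$, let $H=-\pa_\tau^2+V$ be the current operator and let $e=\psi(\cdot,\la_j)/\psi(\ell,\la_j)$. Then $e(0)=0$, $e(\ell)=1$ and $e'(\ell)=0$. Let $Hg=\mu_jg$ with $g(\ell)=0$ and $g'(\ell)=1$. The Wronskian $W=eg'-e'g$ equals $1$ at $\ell$ and is close to $1$ on $[0,\ell]$. The operator
\[
\mathcal L_j\chi=(H-\la_j)\chi+(\la_j-\mu_j)\frac gW(e\chi'-e'\chi)
\]
annihilates $e$ and $g$, so $-W\mathcal L_j\chi$ is the Wronskian of $e,g,\chi$. By Crum's theorem~\cite{Cr}, $\mathcal L_j$ maps solutions of $H\chi=\la\chi$ to solutions of the same equation with the new potential $V-2(\log W)''$. Moreover,
\[
\frac{\mathcal L_j\psi}{\la-\la_j}=\psi-(\la_j-\mu_j)\frac gW\int_0^\tau e\psi,\qquad \int_0^\ell e\psi=\frac{\psi'(\ell)}{\la_j-\la}.
\]
This new solution has the same Cauchy data at $0$ and the same value at $\ell$ as $\psi$. Its derivative at $\ell$ is $\psi'(\ell)(\la-\mu_j)/(\la-\la_j)$. After $d$ steps we obtain property~1 with $\mathcal L=\mathcal L_d\cdots\mathcal L_1$. The final potential depends continuously on $(\ep_0,\ep_1)$ and vanishes when $\ep_0=\ep_1=0$.

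2. By property~1, $\int_0^\ell V\va\psi\,d\tau=(\mathcal R-1)\va(\ell)\va'(\ell)$. Take $\la=-\nu^2$ with $\nu\to\infty$. The right-hand side is $O(\nu^{1-2d}e^{2\nu\ell})$. Both $\va$ and $\psi$ are $O(e^{\nu\tau}/\nu)$ on $[0,\ell]$, and both are asymptotic to $e^{\nu\tau}/(2\nu)$ uniformly on $[\ell/2,\ell]$. If $V$ has a zero of exact order $r\ge0$ at $\ell$, the left-hand side is therefore asymptotic to $c\,\nu^{-r-3}e^{2\nu\ell}$ with $c\ne0$. Hence $r\ge2d-4$.

3. The Wronskian of $\omega$ and $\psi(\cdot,0)$ is constant, so $\omega(0)=\ell(\mathcal R(0)-1)=\ell\ep_0/\Pi(0)$. Since $\omega'$ is close to $1$, we have $\omega>0$ when $\ep_0>0$.

Let $B(\ep_0,\ep_1)=\int_0^\ell\omega^2-\ell^3/3$. If $\ep_0=0$, then $\omega=\psi(\cdot,0)$, and the identity $\int_0^\ell\psi^2=(\psi'\pa_\la\psi-\psi\,\pa_\la\psi')(\ell)$ gives $B(0,\ep_1)=-\ell\ep_1/\Pi(0)$. This changes sign with $\ep_1$. By continuity, for every sufficiently small $\ep_0>0$ there is a small $\ep_1$ with $B(\ep_0,\ep_1)=0$.
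\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
Take $\vt=1$ for (i) and $\vt=\rho^{1/4}$ for (ii). We work on an interval $(0,L)$; rescaling $x$ and $t$ gives the statement.

\medskip\noindent\textbf{The coefficients.}
Let $\omega_1(\tau)=\tau$ and $\omega_2=\omega$ on $[0,\ell]$. On $(\ell,\pi]$ let $\omega_1=\omega_2=\vt\ell+(\tau-\ell)/\vt$. Define
\[
X_i(\tau)=\int_0^\tau\omega_i^2,\qquad p_i(X_i(\tau))=\omega_i(\tau)^4 .
\]
By property~3, $X_1=X_2$ on $[\ell,\pi]$. Put $x_0=X_i(\ell)$ and $L=X_i(\pi)$. Then $p_1=p_2$ on $(x_0,L]$, $p_1(x)=(3x)^{4/3}$ on $(0,x_0]$, and $p_2(0)>0$. Both coefficients jump at $x_0$ by the factor $\vt^4$.

If $\vt=1$, then $x_0=L/8$ and $p_1=(3x)^{4/3}$ everywhere. In this case $p_2\in C^{2d-3}([0,L])$ by property~2, and we choose $2d-3\ge m$.

\medskip\noindent\textbf{The initial value.}
On $(0,x_0)$ let
\[
u_0(x)=(c_0+c_1x)\exp\Big(-\frac1x-\frac1{(x_0-x)^2}\Big),
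\]
and write $z_i=\omega_i\,u_0(X_i)$. On $(0,\ell)$ define
\[
\Gamma=\vt^{-1}\Big((1+\vt^2)\mathcal L^*z_2-(\vt^2\Pi+\wt\Pi)(-\pa_\tau^2)\,z_1\Big),
\]
where $\mathcal L^*$ is the formal adjoint. The functions $z_1,z_2,\Gamma$ are analytic on $(0,\ell)$ and flat at both ends. Let $w$ solve
\begin{equation}\label{w}
\ep_0w-\ep_1w''=\Gamma\quad\text{on }(0,\ell),\qquad w(\ell)=w'(\ell)=0 .
\end{equation}
If $\ep_1=0$, this just means $w=\Gamma/\ep_0$. The function $w$ is smooth on $[0,\ell]$, analytic inside and flat at $\ell$. It depends linearly on $(c_0,c_1)$, so we can choose $(c_0,c_1)\ne(0,0)$ with $w(0)=0$.

Define $u_0$ on $[x_0,L]$ by requiring $z_1(\tau)=z_2(\tau)=w(\pi-\tau)$ for $\ell\le\tau\le\pi$. Then $u_0\in C^\infty([0,L])$, and it vanishes at $0$, $x_0$ and $L$.

\medskip\noindent\textbf{Equality of the fluxes.}
Let $\la<0$. A function $\Psi_i$ solves $-(p_i\Psi_i')'=\la\Psi_i$ if and only if $\psi_i=\omega_i\Psi_i(X_i)$ satisfies
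\[
-\psi_i''+\frac{\omega_i''}{\omega_i}\psi_i=\la\psi_i\quad(\tau\ne\ell),\qquad \psi_i(\ell+)=\vt\psi_i(\ell-),\qquad \psi_i'(\ell+)=\vt^{-1}\psi_i'(\ell-).
\]
Take $\psi_1=\va$ and $\psi_2=\psi$ on $(0,\ell)$. Near $0$, the function $\Psi_i$ coincides with an element of $D(A_{p_i})$. Indeed, $\Psi_1$ is bounded with $p_1\Psi_1'=O(x)$, and $\Psi_2(0)=0$. Also $\Psi_i>0$ on $(0,L]$, as $\la<0$. Green's formula gives
\begin{equation}\label{green}
-p_i(L)\,v_{p_i}'(L,-\la)=\frac1{\Psi_i(L)}\int_0^Lu_0\Psi_i\,dx=\frac{\omega_i(\pi)}{\psi_i(\pi)}\int_0^\pi z_i\psi_i\,d\tau .
\end{equation}
Comparing Cauchy data at $\ell+$ by means of property~1, we find
\[
(1+\vt^2)\psi_2(\tau)=(\vt^2+\mathcal R)\psi_1(\tau)+\vt(1-\mathcal R)\,\va(\pi-\tau),\qquad \ell<\tau\le\pi .
\]
In particular $(1+\vt^2)\psi_2(\pi)=(\vt^2+\mathcal R)\psi_1(\pi)$. So the two quantities \eqref{green} agree exactly when
\[
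\vt(\mathcal R-1)\int_0^\ell w\va=(1+\vt^2)\int_0^\ell z_2\psi-(\vt^2+\mathcal R)\int_0^\ell z_1\va .
\]
Multiply by $\Pi(\la)/\vt$ and integrate by parts on the right. The condition becomes
\[
(\ep_0+\ep_1\la)\int_0^\ell w\va=\int_0^\ell\Gamma\va ,
\]
which follows from \eqref{w} and $w(0)=\va(0)=0$.

Thus $v_{p_1}$ and $v_{p_2}$ have the same flux at $L$ for every $s>0$. Since $v_{p_i}/s$ is the Laplace transform of the $D(A_{p_i})$-valued function $\int_0^tu_{p_i}$, the fluxes of $u_{p_1}$ and $u_{p_2}$ agree for all $t>0$.

\medskip\noindent\textbf{The critical points.}
Near $\tau=0$ we have $\Gamma=g_1e^{-1/X_1}+g_2e^{-1/X_2}$, with $g_1,g_2$ meromorphic at $0$. Here $g_2\not\equiv0$, because the regular equation $\mathcal L^*z=0$ has no non-zero flat solution. Since $X_1=\tau^3/3$ and $X_2\sim\omega(0)^2\tau$, the second term dominates. In particular $\Gamma\not\equiv0$.

Near $\ell$ put $h_\pm(\zeta)=|X_1(\ell\pm\zeta)-x_0|$. Then
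\[
h_-=\ell^2\zeta-\ell\zeta^2+O(\zeta^3),\qquad h_+=\vt^2\ell^2\zeta+\ell\zeta^2+O(\zeta^3),\qquad (X_1-X_2)(\ell-\zeta)=O(\zeta^3).
\]
It follows that $\Gamma(\ell-\zeta)=g(\zeta)e^{-1/h_-^2}$ with $g$ meromorphic at $0$. By analyticity of $\Gamma$, we have $g\not\equiv0$.

Consequently, near either end of $(0,\ell)$, the function $|\Gamma|$ is positive and increases with the distance $\zeta$ to that end, and $|\Gamma|+|\Gamma'|=o(|\Gamma''|)$. Near an end at which $w=w'=0$ we deduce
\begin{equation}\label{ww}
w''\ne0,\qquad |w|+|w'|=o(|w''|),\qquad |w|\le C|\Gamma| .
\end{equation}
This is clear if $\ep_1=0$. Otherwise Duhamel's formula gives $|w|+|w'|\le C\zeta|\Gamma|$, and then $w''\sim-\Gamma/\ep_1$.

By \eqref{ww}, $u_0''\ne0$ just to the right of $x_0$. The explicit formula shows the same just to the left. So (A1) holds at $x_0$. At $L$, either $w'(0)\ne0$ and so $u_0'(L)\ne0$, or \eqref{ww} applies again. In both cases $L$ is admissible. On $(0,x_0)$ and on $(x_0,L)$ the function $u_0$ is analytic and not constant, so these points are admissible by Remark~\ref{ex}.

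Finally, take $\Lambda=1$ if $\vt=1$, and $1<\Lambda<\vt^2$ otherwise. In both cases $h_-^{-2}-\Lambda^2h_+^{-2}\ge c/\zeta$ for small $\zeta$, with $c>0$. By \eqref{ww}, for some $n$,
\[
\frac{|u_0(x_0+h_+)|}{|u_0(x_0-h_+/\Lambda)|}\le C\zeta^{-n}e^{-c/\zeta}\longrightarrow0 .
\]
For $\vt=1$ this is the last assertion of (i). For $\vt>1$ it shows that $x_0$ is admissible as well, which proves (ii).
\end{proof}

\subsection{The case of unknown $a(1)$}\label{sec.a1}

Theorem~\ref{grad} fails without (a)--(c), throughout the weakly degenerate range.

\begin{theorem}\label{a1}
Let $0\le\alpha<1$. There exist positive functions $a,b\in C^1([0,1])\cap C^\infty((0,1])$ with $a(1)\ne b(1)$, and an initial value $u_0$, such that $p=x^\alpha a$ and $q=x^\alpha b$ satisfy \eqref{der} for all $t>0$. The function $u_0$ belongs to $C^\infty((0,1])\cap D(A_p)\cap D(A_q)$ and is positive on $(0,1)$. Its only critical point in $(0,1]$ is a non-degenerate maximum.
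\end{theorem}

\begin{proof}[Proof of Theorem~\ref{a1}]
We use the variable $y=6-9x\in[-3,6]$ and rescale time. The observation point is now $y=-3$. We look for solutions consisting of two modes.

\medskip\noindent\textbf{Reduction to a shooting problem.}
For small $\eta>0$ choose $f=f_\eta\in C^\infty([-3,6))$, positive on $[-3,0)$ and negative on $(0,6)$, such that
\[
f=-\eta y\ \text{ on }[-\tfrac12,\tfrac12],\qquad f=-\eta(6-y)^{-\alpha}\ \text{ near }6,\qquad \int_{-3}^0f=-\int_0^6f=2,
\]
and such that $f_\eta\to\delta_{-3}+\delta_{-1}-\delta_2-\delta_6$ weakly as measures on $[-3,6]$ when $\eta\to0$. Put $u_0(y)=2+\int_0^yf$. This function vanishes at both ends, and its only critical point is the non-degenerate maximum $y=0$.

Given parameters $\xi=(\mu,c,S)$ with $\mu<0$, consider
\begin{equation}\label{ode}
h(y)=c-2\int_0^yu_0,\qquad w''=f\Big(\frac hw-S\Big),\qquad w(0)=0,\quad w'(0)=\mu .
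\end{equation}
On $[-\frac12,\frac12]$, where $h$ is a polynomial, the substitution $w=y\,n(y)$ gives
\[
n(y)=\mu-\eta y\int_0^1(1-t)\Big(\frac{h(ty)}{n(ty)}-Sty\Big)dt .
\]
For small $\eta$, the right-hand side is a contraction near the constant $\mu$ in the space of bounded holomorphic functions on $|y|<1$. This yields an analytic solution $n=\mu+O(\eta)$, continuous in $\xi$. Outside $[-\frac12,\frac12]$ the equation is regular as long as $w\ne0$.

Suppose that $w$ extends to $[-3,6]$ with no other zero, and set
\[
F_\eta(\xi)=\big(w'(-3),\ w'(6),\ r\big),\qquad r=\frac{h(-3)}{w(-3)},\qquad p=\frac wf .
\]
Then $p$ is smooth and positive on $[-3,6)$. Near $6$ we have $p/(6-y)^\alpha=-w/\eta$, which is positive and $C^1$ up to $y=6$. With $g=w'$, equation \eqref{ode} gives $pu_0'=w$ and $pg'=h-Sw$. Hence
\[
(pu_0')'=g,\qquad (pg')'=-2u_0-Sg .
\]
If $w'(-3)=w'(6)=0$, then $u_0,g\in D(A_p)$. In that case $u_p=\gamma_0(t)u_0+\gamma_1(t)g$, where
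\[
\gamma_0'=-2\gamma_1,\qquad \gamma_1'=\gamma_0-S\gamma_1,\qquad \gamma_0(0)=1,\quad\gamma_1(0)=0,
\]
and so
\[
\pa_yu_p(-3,t)=f(-3)\big(\gamma_0(t)+(r-S)\gamma_1(t)\big).
\]
It is therefore enough to find two parameter vectors with the same $S$, the same value $F_\eta=(0,0,r)$, and different values of $w(-3)$.

\medskip\noindent\textbf{The limit problem.}
Replace $f$ by its limit measure. At the nodes $-3,-1,2,6$ the function $h$ equals $c+8$, $c+4$, $c-8$, $c-16$. The function $w$ is piecewise linear. Its slope is $\mu$ on $(-1,2)$, and its slopes on $(-3,-1)$ and $(2,6)$ are
\[
s_-=\mu+S+\frac{c+4}\mu,\qquad s_+=\mu+S-\frac{c-8}{2\mu}.
\]
Counting the atoms at the two ends, we obtain
\[
F_0(\xi)=\Big(s_-+S-r,\ \ s_++S-\frac{c-16}{2\mu+4s_+},\ \ r\Big),\qquad r=-\frac{c+8}{\mu+2s_-}.
\]
For $\xi_1=(-1,0,\frac72)$ and $\xi_2=(-2,2,\frac72)$ we have $F_0=(0,0,2)$. The values of $w$ at the nodes are $(4,1,-2,-8)$ and $(5,2,-4,-4)$, respectively. The Jacobian matrices are
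\[
DF_0(\xi_1)=\begin{pmatrix}-1/2&-1/4&1\\-1/2&1/8&1\\-5/2&-3/4&1\end{pmatrix},\qquad
DF_0(\xi_2)=\begin{pmatrix}-1/2&-3/10&6/5\\-19/8&-3/8&-3/2\\0&-1/5&4/5\end{pmatrix}.
\]
The kernels of their first two rows are spanned by $(2,0,1)$ and $(-\frac{12}7,\frac{48}7,1)$. On these vectors the third rows take the different values $-4$ and $-\frac47$.

Let $\Phi_\eta(\mu_1,c_1,\mu_2,c_2,S)\in\mathbb R^5$ consist of the first two components of $F_\eta(\mu_1,c_1,S)$, the first two components of $F_\eta(\mu_2,c_2,S)$, and the difference of their third components. We have shown that $\Phi_0$ vanishes at $(-1,0,-2,2,\frac72)$ and has an invertible differential there.

\medskip\noindent\textbf{Passage to $\eta>0$.}
For $\xi$ in small closed neighbourhoods of $\xi_1$ and $\xi_2$, the limit solution satisfies $|w|\ge\frac13$ on $|y|\ge\frac12$. On this set replace $1/w$ in \eqref{ode} by a bounded Lipschitz function of $w$ that equals $1/w$ for $|w|\ge\frac14$. The modified solutions exist up to both ends and depend continuously on $\xi$. They are uniformly Lipschitz, because $\int|f_\eta|=4$.

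Let $\eta\to0$ and let $\xi$ converge. Then $h$ converges uniformly. By the integral form of \eqref{ode}, every uniform limit of the functions $w$ is the piecewise linear solution described above. So the modification is inactive for small $\eta$, and $w$ has no zero other than $0$. Integrating \eqref{ode} once shows that $F_\eta\to F_0$ uniformly on these neighbourhoods.

By stability of the Brouwer degree, for small $\eta$ the map $\Phi_\eta$ has a zero arbitrarily close to that of $\Phi_0$. The corresponding values of $w(-3)$ are close to $4$ and $5$, so they are different.
\end{proof}

\begin{remark}
These examples show that the strict inequality $\Lambda>1$, the continuity of the coefficient and, for the data \eqref{der}, a hypothesis such as (a)--(c) cannot be dropped. They do not make admissibility a necessary condition. We have not decided whether the constant $3$ is optimal or whether convexity is needed in (A1). Theorem~\ref{flat} concerns only the pair of powers $4/3$ and $0$.
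\end{remark}

\end{document}
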